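\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Interior $C^2$ estimate for Hessian quotient equation]{A short proof of the interior $C^2$ estimate for Hessian quotient equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Lu's interior $C^2$ estimate for convex solutions of $\left(\frac{\sigma_n}{\sigma_k}\right)(D^2u)=f(x,u)$, $k=n-1,n-2$. After a scaling and a Legendre transform, the equation is concave and uniformly elliptic. The estimate then follows from one application of the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following estimate of Lu \cite{Lu}. Here $\sigma_k$ denotes the $k$-th elementary symmetric function of the eigenvalues, and $\sigma_0=1$.

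\begin{theo}\label{main}
Suppose $n\geq 2$ and $k\in\{n-1,n-2\}$. Let $u\in C^4(B_{10})$ be convex and satisfy
\begin{align}\label{eq}
\left(\frac{\sigma_n}{\sigma_k}\right)(D^2u)=f(x,u)\quad \text{in } B_{10}\subset\mathbb{R}^n,
\end{align}
where $f\in C^{1,1}(B_{10}\times\mathbb{R})$ is positive. Fix $M\geq\|u\|_{L^\infty(\overline{B}_9)}$ and set $K=\overline{B}_9\times[-M,M]$. Then
\begin{align*}
|D^2u(0)|\leq C
\end{align*}
for a constant $C$ determined by $n$, $\|u\|_{C^{0,1}(\overline{B}_9)}$, $\min_Kf$ and $\|f\|_{C^{1,1}(K)}$.
\end{theo}

\begin{rema}
This statement contains Theorems 1.1 and 1.3 of \cite{Lu}, together with the two-dimensional Monge-Amp\`ere equation $(n,k)=(2,0)$. For $k\leq n-3$ there are singular solutions, see \cite{P} and \cite[Theorem 1.2]{Lu}.
\end{rema}

Estimates of this type begin with Heinz \cite{H}, who treated the Monge-Amp\`ere equation in the plane. Chen, Han and Ou \cite{CHO} later proved his result by the maximum principle. The examples of Pogorelov \cite{P} and Urbas \cite{U} rule out such estimates for $\sigma_k(D^2u)=f$ with $k\geq3$. For the $\sigma_2$ equation, we mention the work of Warren and Yuan \cite{WY} in dimension three, of McGonagle, Song and Yuan \cite{MSY} on almost convex solutions, and of Shankar and Yuan \cite{SY} on semiconvex solutions.

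\medskip

Lu's proof of Theorem \ref{main} starts from a concavity inequality of Guan and Sroka \cite{GS}, which yields a Jacobi inequality for the logarithm of the largest eigenvalue of $D^2u$. It continues with a mean value inequality after a Legendre transform, as in \cite{SY}, and ends with repeated integration by parts. Fung \cite{F} gave a second proof, which combines a Jacobi inequality, a doubling inequality and a version of Savin's small perturbation theorem. His result also allows certain dependence of $f$ on $Du$. For other quotients $\frac{\sigma_k}{\sigma_l}$ with $k-l\leq2$, which we do not consider, see Li and Wu \cite{LW}, Dong and Zhang \cite{DZ}, and Qiu and Yan \cite{QY}.

The work closest to ours is the compactness proof of Liu \cite{Liu}, which covers $k=n-1$ with variable $f$ and $k=n-2$ with $f\equiv1$. In the latter case, following Chang and Yuan \cite{CY} and \cite{MSY}, he shows that the Legendre transform of $u+\frac a2|x|^2$, for a suitable constant $a$, solves a convex uniformly elliptic equation. Its pure second derivatives are therefore nonnegative supersolutions. He applies this to the limit of a contradicting sequence, using the Evans-Krylov theorem, the strong maximum principle and the area formula.

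\medskip

We use the same transform and the same supersolution, and add two observations. Let $y=x+Du(x)$ and let $v(y)$ be the function with $Dv(y)=Du(x)$. For $k=n-2$, equation (\ref{eq}) turns into
\begin{align*}
\frac{\sigma_{n-2}}{\sigma_{n-1}}(D^2v)-\left(\frac1f-\binom n2\right)\frac{\sigma_n}{\sigma_{n-1}}(D^2v)=n-1.
\end{align*}
When $f$ is constant, a scaling removes the second term, and this gives the equation in \cite{Liu}. Our first observation is that the term need not be removed. Once $f$ is scaled to be small, the equation can be written with an operator that is jointly concave in $D^2v$ and one scalar parameter. It follows that $h=1-v_{11}$ is a positive supersolution for variable $f$ as well.

The second observation is that $v_1$ is bounded, while its gradient is bounded away from zero wherever $h$ is small. A cutoff function containing $v_1$, of the kind Korevaar \cite{K} introduced for the mean curvature equation, then gives a lower bound for $h$. This lower bound is the desired estimate.

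The proof needs no Jacobi inequality, integral estimate, compactness argument or regularity theory. The only result we quote is the classical concavity of $\frac{\sigma_j}{\sigma_{j-1}}$.

\medskip

Section 2 introduces the concave operator and normalizes $u$. Section 3 derives the equation for $v$, and Section 4 the inequality for $h$. Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

Throughout, $C$ denotes positive constants depending only on the quantities listed in Theorem \ref{main}. For $\nu\in\mathbb{R}^n$, we write $(\nu|i)$ for $\nu$ with its $i$-th entry omitted.

The next lemma is due to Marcus and Lopes \cite{ML}; see also \cite{D} for the passage from eigenvalues to matrices.

\begin{lemm}\label{ML}
For $1\leq j\leq n$, the function $q_j=\frac{\sigma_j}{\sigma_{j-1}}$ is concave on the cone of positive definite symmetric $n\times n$ matrices.
\end{lemm}

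For a positive definite matrix $A$ and $p\in\mathbb{R}$, define
\begin{align}\label{G}
G(A,p)=q_n(A)-\frac{p^2}{q_{n-1}(A)}=\frac{1-p^2\sigma_2(\nu)}{\sigma_1(\nu)},
\end{align}
where $\nu=(\nu_1,\cdots,\nu_n)$ are the eigenvalues of $A^{-1}$. The second equality holds because $\sigma_j(\nu)=\sigma_{n-j}(A)/\sigma_n(A)$. We write $G^{ij}=\partial G/\partial A_{ij}$ and $G_p=\partial G/\partial p$.

\begin{lemm}\label{concave}
The function $G$ is jointly concave in $(A,p)$. If $A$ is diagonal with entries $1/\nu_i$, then $(G^{ij})$ is diagonal and
\begin{align}\label{Gii}
G^{ii}=\frac{\nu_i^2}{\sigma_1(\nu)^2}\Big(1+p^2\big(\sigma_1(\nu|i)^2-\sigma_2(\nu|i)\big)\Big).
\end{align}
\end{lemm}

\begin{proof}
The function $p^2/s$ is convex on $\{(s,p):s>0\}$ and nonincreasing in $s$. Hence $p^2/q_{n-1}(A)$ is convex by Lemma \ref{ML}, and $G$ is concave.

For (\ref{Gii}), apply $-\nu_i^2\,\partial/\partial\nu_i$ to the last expression in (\ref{G}) and use $\sigma_1(\nu)\sigma_1(\nu|i)-\sigma_2(\nu)=\sigma_1(\nu|i)^2-\sigma_2(\nu|i)$.
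\end{proof}

We now normalize $u$. Since $u$ is convex and $f>0$, we have $D^2u>0$, and (\ref{eq}) reads
\begin{align}\label{inverse}
\sigma_{n-k}\big((D^2u)^{-1}\big)=g,\qquad g:=\frac{1}{f(x,u(x))}.
\end{align}
In particular $g\in C^2$. For $\varepsilon>0$, the function $\varepsilon u$ solves (\ref{eq}) with right hand side $\varepsilon^{n-k}f(x,t/\varepsilon)$ in place of $f(x,t)$. Taking $\varepsilon$ small in terms of the quantities in Theorem \ref{main}, and replacing $M$ by $\varepsilon M$, we may assume from now on that
\begin{align}\label{normal}
|Du|\leq\frac1{20},\qquad n^2\leq g\leq C\qquad\text{in } B_9.
\end{align}
After a rotation, we may also assume that $e_1$ is an eigenvector of $D^2u(0)$ for its largest eigenvalue $\lambda_{\max}$.

\section{Legendre transform}

In this section we rewrite (\ref{inverse}) in terms of $G$ and check that the new equation is uniformly elliptic.

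By convexity, $y=x+Du(x)$ is a $C^3$ diffeomorphism of $B_3$ onto an open set. This set contains $\overline{B}_2$. Indeed, for $|y|\leq2$ the function $u(x)+\frac12|x-y|^2$ has positive radial derivative on $\partial B_3$ by (\ref{normal}), so it has a critical point in $B_3$.

Let $x=x(y)$ be the inverse map, and define
\begin{align*}
v(y)=u(x)+\frac12|Du(x)|^2.
\end{align*}
Thus $v$ is the Moreau envelope of $u$, and $\frac12|y|^2-v$ is the Legendre transform of $u+\frac12|x|^2$. Since $dy=(I+D^2u)\,dx$, we have
\begin{align}\label{v}
Dv=Du=y-x,\qquad D^2v=I-(I+D^2u)^{-1}=\big(I+(D^2u)^{-1}\big)^{-1}.
\end{align}
In particular $v\in C^4$ and $0<D^2v<I$. Here and below, $u$, $Du$ and $D^2u$ are evaluated at $x(y)$. All other functions, including $g$, are regarded as functions of $y$ and are differentiated in $y$.

Set
\begin{align}\label{pr}
\begin{aligned}
p&=0, & r&=\frac1{g+n}, &&\text{if } k=n-1,\\
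p&=\left(g-\binom n2\right)^{-1/2},\quad & r&=-(n-1)p^2,\quad &&\text{if } k=n-2.
\end{aligned}
\end{align}
By (\ref{normal}), $p$ and $r$ are smooth functions of $g\in[n^2,C]$, and $1/C\leq p\leq1$ when $k=n-2$.

\begin{lemm}\label{equation}
In $B_2$ we have
\begin{align}\label{new}
G(D^2v,p)=r.
\end{align}
Moreover, $C^{-1}I\leq(G^{ij})\leq CI$ and $|G_p|\leq C$ at $(D^2v,p)$.
\end{lemm}

\begin{proof}
Fix a point and diagonalize $D^2v$ there. Let $\nu_i$ be the eigenvalues of $(D^2v)^{-1}$. By (\ref{v}), $\nu_i>1$ and the eigenvalues of $(D^2u)^{-1}$ are $\nu_i-1$.

\medskip

{\bf Case 1}: $k=n-1$.

Equation (\ref{inverse}) says that $\sigma_1(\nu)=g+n$, which is (\ref{new}). We have $G_p=0$, and (\ref{Gii}) gives $(g+n)^{-2}\leq G^{ii}\leq1$.

\medskip

{\bf Case 2}: $k=n-2$.

Equation (\ref{inverse}) says that $\sigma_2(\nu)-(n-1)\sigma_1(\nu)+\binom n2=g$, that is,
\begin{align*}
\frac{\sigma_2(\nu)}{\sigma_1(\nu)}=n-1+\frac{1}{p^2\sigma_1(\nu)}.
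\end{align*}
Multiplying by $p^2$ gives (\ref{new}). We also see that $\sigma_2(\nu)/\sigma_1(\nu)\leq C$, which bounds $G_p=-2p\,\sigma_2(\nu)/\sigma_1(\nu)$.

Let $t=\sigma_1(\nu|i)$. Then $\sigma_1(\nu)=\nu_i+t$, $\nu_it\leq\sigma_2(\nu)$ and $0\leq\sigma_2(\nu|i)\leq t^2/2$. By (\ref{Gii}) and $\nu_i>1\geq p$,
\begin{align*}
\frac{p^2}{4}\leq\frac{\nu_i^2+\frac12p^2t^2}{(\nu_i+t)^2}\leq G^{ii}\leq\frac{\nu_i^2+p^2\nu_i^2t^2}{(\nu_i+t)^2}\leq1+\left(\frac{\sigma_2(\nu)}{\sigma_1(\nu)}\right)^2\leq C.
\end{align*}
This proves the lemma.
\end{proof}

\section{A positive supersolution}

In this section we differentiate (\ref{new}) in the fixed direction $e_1$. Let $L=\sum_{i,j}G^{ij}\partial_{y_i}\partial_{y_j}$, with coefficients evaluated at $(D^2v,p)$, and let
\begin{align*}
h=1-v_{11}=e_1\cdot(I+D^2u)^{-1}e_1\in(0,1).
\end{align*}

\begin{lemm}\label{super}
In $B_2$ we have
\begin{align*}
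|Lv_1|\leq C,\qquad Lh\leq C(h+|Dh|).
\end{align*}
\end{lemm}

\begin{proof}
Differentiating (\ref{new}) once and twice in $y_1$, and using the joint concavity in Lemma \ref{concave}, we obtain
\begin{align}\label{diff}
Lv_1=r_1-G_p\,p_1,\qquad Lv_{11}\geq r_{11}-G_p\,p_{11}.
\end{align}

To estimate the right hand sides, let $\xi=\partial x/\partial y_1=(I+D^2u)^{-1}e_1$. From $e_1=(I+D^2u)\xi$ and $x=y-Dv$, we get
\begin{align*}
h=e_1\cdot\xi=|\xi|^2+\xi\cdot D^2u\,\xi,\qquad \frac{\partial^2x}{\partial y_1^2}=-Dv_{11}=Dh.
\end{align*}
The map $Z(y)=(x,u(x))\in K$ has derivatives
\begin{align*}
Z_1=(\xi,\ Du\cdot\xi),\qquad Z_{11}=(Dh,\ Du\cdot Dh+\xi\cdot D^2u\,\xi).
\end{align*}
Since $D^2u>0$ and $|Du|\leq1$, it follows that
\begin{align*}
|Z_1|^2\leq2h,\qquad|Z_{11}|\leq h+2|Dh|.
\end{align*}

Now $g=\phi(Z)$, where $\phi=1/f$ satisfies $\|\phi\|_{C^{1,1}(K)}\leq C$. Thus $g_1=D\phi(Z)\cdot Z_1$. Taking difference quotients of this identity, and recalling that $g\in C^2$, we find $|g_{11}|\leq C(|Z_1|^2+|Z_{11}|)$. Therefore
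\begin{align*}
g_1^2\leq Ch,\qquad|g_{11}|\leq C(h+|Dh|).
\end{align*}
By (\ref{pr}) and the chain rule, $p$ and $r$ satisfy the same two bounds. Since $|G_p|\leq C$, $h<1$ and $Lh=-Lv_{11}$, the lemma follows from (\ref{diff}).
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
On $\overline{B}_2$, consider the cutoff function
\begin{align*}
\eta=1+10v_1-|y|^2.
\end{align*}
By (\ref{normal}) and (\ref{v}), $|10v_1|\leq\frac12$. Hence $\eta\leq\frac32$ in $\overline{B}_2$ and $\eta<0$ on $\partial B_2$. At the point $y^0=Du(0)$, which corresponds to $x=0$, we have
\begin{align}\label{origin}
\eta(y^0)\geq\frac14,\qquad h(y^0)=\frac{1}{1+\lambda_{\max}}.
\end{align}
Lemmas \ref{equation} and \ref{super} give $L\eta\geq-C$. Finally,
\begin{align}\label{key}
\eta_1=10(1-h)-2y_1\geq1\quad\text{wherever}\quad h\leq\frac12.
\end{align}

Let $\beta>1$ be a constant to be chosen. The function $\max\{\eta,0\}^\beta/h$ attains its maximum over $\overline{B}_2$ at a point $\bar y\in B_2$ with $\eta(\bar y)>0$. At $\bar y$, we have $Dh/h=\beta D\eta/\eta$, and by Lemmas \ref{equation} and \ref{super},
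\begin{align*}
0\geq L(\beta\ln\eta-\ln h)&=\beta(\beta-1)\sum_{i,j}\frac{G^{ij}\eta_i\eta_j}{\eta^2}+\beta\frac{L\eta}{\eta}-\frac{Lh}{h}\\
&\geq\frac{\beta(\beta-1)}{C}\frac{|D\eta|^2}{\eta^2}-\frac{C\beta}{\eta}-C-C\beta\frac{|D\eta|}{\eta}.
\end{align*}
Multiplying by $\eta^2/\beta$ and using $\eta\leq\frac32$, we arrive at
\begin{align*}
(\beta-1)|D\eta|^2\leq C_0(1+|D\eta|)\quad\text{at }\bar y,
\end{align*}
where $C_0>0$ depends only on the quantities in Theorem \ref{main}, and not on $\beta$.

Choose $\beta=2C_0+2$. Then $|D\eta(\bar y)|<1$, so $h(\bar y)>\frac12$ by (\ref{key}). Together with (\ref{origin}), this gives
\begin{align*}
4^{-\beta}(1+\lambda_{\max})\leq\frac{\eta(y^0)^\beta}{h(y^0)}\leq\frac{\eta(\bar y)^\beta}{h(\bar y)}\leq2\left(\frac32\right)^\beta.
\end{align*}
Hence $0<D^2u(0)\leq2\cdot6^\beta I$. Undoing the scaling in Section 2 completes the proof.
\end{proof}

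\end{document}
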